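\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}^{d}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Four}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}

\begin{document}

\title{A short proof of transition density estimates\\ for jump L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sztonyk's upper estimates for the densities of L\'evy processes with anisotropic and
tempered jump measures are given a short proof. An inequality between two radial weights
replaces the induction over convolution powers, and the Cauchy--Schwarz inequality
replaces the gradient estimates.
\end{abstract}

\section{Introduction}

This note concerns pure jump L\'evy processes whose jump measure is dominated by a damped
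version of an anisotropic stable L\'evy measure. The class contains the stable, layered
stable and tempered stable processes. The jump measure may be singular and need not be
symmetric. P.~Sztonyk \cite{S11} bounded the transition densities of such processes from
above, for all times and in the whole space. Our purpose is to prove his theorem, in its
full generality, by a shorter argument.

Fix $d\geq 1$, a vector $b\in\R$ and a L\'evy measure $\nu$ on $\R$. For $t>0$ let $P_t$
be the probability measure with
$\Four P_t(\xi)=\int e^{i\xi\cdot y}P_t(dy)=e^{-t\Phi(\xi)}$, where
$$
  \Phi(\xi)=-i\xi\cdot b+\int\left(1-e^{i\xi\cdot y}+i\xi\cdot y\,\ind_{\{|y|<1\}}\right)\nu(dy).
$$
We write $\sph$ for the unit sphere and $B(z,\rho)$ for the open ball, and we put
$$
  b_r=b+\int y\left(\ind_{\{|y|<r\}}-\ind_{\{|y|<1\}}\right)\nu(dy),\quad r>0.
$$
The following is \cite[Theorem 1]{S11}, with numerical constants in the exponential term.

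\begin{theorem}\label{th:main}
Let $\alpha\in(0,2)$, $\beta\in[\alpha,2]$ and $\gamma\in[1,d]$. Let $\mu$ be a finite
measure on $\sph$ and let $q,\phi:[0,\infty)\to(0,\infty)$ be nonincreasing. Suppose that
for all Borel sets $A\subset\R$,
\begin{equation}\label{eq:nu}
  \nu(A)\leq\int_\sph\int_0^\infty \ind_A(s\theta)\,s^{-1-\alpha}q(s)\phi(s)\,ds\,\mu(d\theta),
\end{equation}
and that there are positive constants $\kappa_1,\dots,\kappa_5$ for which
\begin{gather}
  q(s)\leq\kappa_1 q(2s),\qquad \phi(s)\phi(u)\leq\kappa_2\phi(s+u),\qquad s,u\geq0,
    \label{eq:qphi}\\
  \int_0^r s^{1-\alpha}q(s)\frac{\phi(s)}{\phi(s/2)}\,ds\leq\kappa_3 r^{2-\beta},\qquad r>1,
    \label{eq:beta}\\
  \Re\Phi(\xi)\geq\kappa_4\left(|\xi|^\alpha\wedge|\xi|^\beta\right),\qquad \xi\in\R,
    \label{eq:Phi}\\
  \mu(\sph\cap B(\theta,\rho))\leq\kappa_5\rho^{\gamma-1},\qquad \theta\in\sph,\ \rho>0.
    \label{eq:mu}
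\end{gather}
Then every $P_t$ has a continuous density $p_t$, and there is a constant $c$ such that for
$x\in\R$ and $0<t\leq1$,
\begin{equation}\label{eq:small}
  p_t(x+tb_{t^{1/\alpha}})\leq c\,t^{-d/\alpha}
  \min\left\{1,\;t^{1+\gamma/\alpha}|x|^{-\gamma-\alpha}q(|x|)\phi(|x|/4)\right\},
\end{equation}
while for $x\in\R$ and $t>1$,
\begin{equation}\label{eq:large}
\begin{split}
  p_t(x+tb_{t^{1/\beta}})\leq c\,t^{-d/\beta}\bigg(
  &\min\left\{1,\;t^{1+\gamma/\beta}|x|^{-\gamma-\alpha}q(|x|)\phi(|x|/4)\right\}\\
  &+\exp\left[-\frac{|x|}{8t^{1/\beta}}\log\left(1+\frac{|x|}{2t^{1/\beta}}\right)\right]\bigg).
\end{split}
\end{equation}
\end{theorem}

At $x=0$ the minima are read as $1$. By \eqref{eq:nu}, spheres centred at the origin are
$\nu$-null, so $b_r$ agrees with the shift used in \cite{S11}.

Let us review the earlier proofs. For stable processes the estimate is due to K.~Bogdan and
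P.~Sztonyk \cite{BS} in the symmetric case and to T.~Watanabe \cite{W} in general.
Symmetric processes with $\phi\equiv1$ were treated in \cite{S10}. The method of
\cite{BS}, which builds on work of J.~Picard, is to cut the L\'evy measure at a radius
depending on $t$ and to study the two parts separately. In \cite{S11} the small jumps are
handled by estimating the tail of each coordinate and then passing from tails to the
density through a bound on its gradient. The large jumps are handled by an induction on $n$,
which bounds the $n$-th convolution power of their intensity on every Borel set away from
the origin. Each inductive step splits the set along a sphere that depends on the variable
of integration. K.~Kaleta and P.~Sztonyk \cite{KS} proved the estimate under more general
hypotheses, which we do not consider here. They use the same two arguments
\cite[Lemmas 8 and 9]{KS}, and so do T.~Grzywny and K.~Szczypkowski in their
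one-dimensional variants \cite[Section 3]{GS}. V.~Knopova \cite{K} estimated the small-jump
density by shifting the contour in the Fourier integral, and obtained the logarithmic
factor in the exponent for symmetric $\nu$.

We keep the cut of the L\'evy measure and replace both arguments. The small-jump density is
the convolution square of a bounded density, so the Cauchy--Schwarz inequality bounds it
directly by one exponential moment. For the large jumps we do not estimate the measures of
sets under convolution powers at all. Instead we multiply by the weight
$$
  V(s)=\frac{s^{\gamma+\alpha}}{q(s)\phi(s/2)},
$$
which is essentially the reciprocal of the decay to be proved. The measure $V(|y|)\nu(dy)$
gives mass at most $c\rho^\gamma$ to \emph{every} ball of radius $\rho$, wherever it is
centred. Moreover, the weight of a sum of jumps can be moved onto the largest jump, at the
cost of a factor $K/\phi(|y|/2)$ for each other jump $y$, with $K$ a constant. Condition
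\eqref{eq:beta} says that these factors have a bounded integral, and the Poisson series can
then be summed at once.

The devices themselves are classical. Combining exponential weights with the semigroup
property at time $t/2$ is familiar from E.~B.~Davies' method for heat kernels \cite{D}, and
the exponential moment is estimated as in the Chernoff--Bennett inequality (see, e.g.,
\cite[Section 3.2]{KMPW}). Singling out the largest summand is standard for heavy tails.
Weighted norms of convolution powers appear in \cite{CNW} and in the theory of
submultiplicative moments \cite[Section 25]{Sato}. The computation in Lemma \ref{lm:scale},
the Fourier bound opening the proof of Lemma \ref{lm:small}, and the estimate of spherical
caps in Lemma \ref{lm:balls} are adapted from \cite{S11} and are given in full. Besides
Fourier inversion and the L\'evy--Khinchin formula, we quote only the formula
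\eqref{eq:mgf} for exponential moments.

In Section \ref{sec:dec} we fix the notation and decompose $P_t$. Sections \ref{sec:small}
and \ref{sec:large} deal with the small and the large jumps, and Section \ref{sec:proof}
completes the proof. Section \ref{sec:ex} identifies the weights in the standard examples.

\section{Decomposition of the semigroup}\label{sec:dec}

The letter $c$ denotes positive constants which may change from line to line. They depend
only on $d,\alpha,\beta,\gamma,\mu,q,\phi$ and $\kappa_1,\dots,\kappa_5$. Dividing $q$ and
$\phi$ by their values at $0$ and multiplying $\mu$ by $q(0)\phi(0)$ affects only the
constants, so we assume that $q(0)=\phi(0)=1$. We put
$$
  w(s)=\frac1{\phi(s/2)},\qquad V(s)=\frac{s^{\gamma+\alpha}}{q(s)}\,w(s),\qquad s\geq0.
$$
Both functions are nondecreasing, $w\geq1$ and $V(0)=0$.

From now on $t>0$ is fixed and $h=t^{1/\alpha}\wedge t^{1/\beta}$. Equivalently,
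\begin{equation}\label{eq:h}
  t=h^\alpha\vee h^\beta .
\end{equation}
Let $\sigma(dy)=t\,\ind_{\{|y|\geq h\}}\,\nu(dy)$, and define probability measures $Q$ and
$\bar P$ by
$$
  \Four Q(\xi)=\exp\left(\frac t2\int_{|y|<h}\left(e^{i\xi\cdot y}-1-i\xi\cdot y\right)\nu(dy)\right),
  \qquad
  \bar P=e^{-\sigma(\R)}\sum_{n=0}^\infty\frac{\sigma^{n*}}{n!}.
$$
A comparison of Fourier transforms shows that
\begin{equation}\label{eq:dec}
  P_t=Q*Q*\bar P*\delta_{tb_h}.
\end{equation}
The L\'evy measure of $Q$ has bounded support, so by \cite[Theorem 25.17]{Sato},
\begin{equation}\label{eq:mgf}
  \int e^{\eta\cdot y}\,Q(dy)
  =\exp\left(\frac t2\int_{|y|<h}\left(e^{\eta\cdot y}-1-\eta\cdot y\right)\nu(dy)\right),
  \quad \eta\in\R.
\end{equation}
One bound controls the size of both parts of $\nu$.

\begin{lemma}\label{lm:scale}
There is a constant $M$, independent of $t$, such that
$$
  t\int\left(1\wedge\frac{|y|^2}{h^2}\right)w(|y|)\,\nu(dy)\leq M.
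$$
In particular, $\sigma(\R)\leq\int w(|y|)\,\sigma(dy)\leq M$ and
$t\int_{|y|<h}|y|^2h^{-2}\,\nu(dy)\leq M$.
\end{lemma}

\begin{proof}
Let $I(r)=\int_{|y|\leq r}|y|^2w(|y|)\,\nu(dy)$. Then
$I(r)\leq c\,r^2(r^{-\alpha}\wedge r^{-\beta})$. This follows from \eqref{eq:nu} and
\eqref{eq:beta} if $r>1$, and from \eqref{eq:nu} and $q\phi w\leq1$ if $r\leq1$. Hence, by
\eqref{eq:h}, $tI(r)\leq c\,r^2(h/r)^\alpha$ for $r\geq h$. Since
$1\wedge(s^2/h^2)=2s^2\int_{s\vee h}^\infty r^{-3}\,dr$, the quantity to be estimated equals
$$
  2\int_h^\infty \frac{tI(r)}{r^3}\,dr\leq c\int_h^\infty\left(\frac hr\right)^\alpha\frac{dr}r
  =\frac c\alpha. \qedhere
$$
\end{proof}

\section{Small jumps}\label{sec:small}

Let $g(s)=(1+s)^{-s/4}$ for $s\geq0$. This function is decreasing, $g(0)=1$, and
$e^{as}g(s)$ is bounded for each $a>0$.

\begin{lemma}\label{lm:small}
The measure $Q*Q$ has a continuous density $\tilde p$, and
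$$
  \tilde p(x)\leq c\,h^{-d}g(|x|/h),\quad x\in\R.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, \eqref{eq:h} and Lemma \ref{lm:scale},
$$
  |\Four Q(\xi/h)|\leq\exp\left(\sigma(\R)-\frac t2\Re\Phi(\xi/h)\right)
  \leq\exp\left(M-\frac{\kappa_4}2\left(|\xi|^\alpha\wedge|\xi|^\beta\right)\right).
$$
By Fourier inversion $Q$ has a continuous density $f\leq c\,h^{-d}$, and we set
$\tilde p=f*f$.

Write $x=hs\theta$ with $s\geq0$ and $\theta\in\sph$. For $\lambda\geq0$ let
$F(y)=e^{\lambda\theta\cdot y/(2h)}f(y)$. The Cauchy--Schwarz inequality gives
$$
  e^{\lambda s/2}\,\tilde p(x)=F*F(x)\leq\int F(y)^2\,dy
  \leq c\,h^{-d}\int e^{\lambda\theta\cdot y/h}\,Q(dy).
$$
For $|u|\leq1$ the power series shows that $e^{\lambda u}-1-\lambda u\leq u^2e^\lambda$. We
use this in \eqref{eq:mgf} with $u=\theta\cdot y/h$. By Lemma \ref{lm:scale}, the last
integral is then at most $\exp(Me^\lambda)$. Choosing $\lambda=\log(1+s)$ we obtain
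$$
  \tilde p(x)\leq c\,h^{-d}e^{M(1+s)}g(s)^2\leq c\,h^{-d}g(s). \qedhere
$$
\end{proof}

\section{Large jumps}\label{sec:large}

We need two properties of the weight $V$.

\begin{lemma}\label{lm:weight}
Let $K=2^{\gamma+\alpha}\kappa_1\kappa_2$. For all $n\geq1$ and $a_1,\dots,a_n\geq0$,
$$
  V(a_1+\dots+a_n)\leq K^{n-1}\sum_{i=1}^nV(a_i)\prod_{j\neq i}w(a_j).
$$
\end{lemma}

\begin{proof}
Let $a$ be the sum and $a_i$ the largest summand, so that $a\leq na_i\leq2^{n-1}a_i$. By
\eqref{eq:qphi},
$$
  \frac{a^{\gamma+\alpha}}{q(a)}\leq(2^{\gamma+\alpha}\kappa_1)^{n-1}\frac{a_i^{\gamma+\alpha}}{q(a_i)}
  \qquad\text{and}\qquad
  w(a)\leq\kappa_2^{n-1}\prod_{j=1}^nw(a_j).
$$
Multiplying these inequalities bounds $V(a)$ by the $i$-th term on the right.
\end{proof}

\begin{lemma}\label{lm:balls}
For all $z\in\R$ and $\rho>0$ we have
$\int_{B(z,\rho)}V(|y|)\,\nu(dy)\leq\kappa_5(2\rho)^\gamma$.
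\end{lemma}

\begin{proof}
We have $V(s)\,s^{-1-\alpha}q(s)\phi(s)\leq s^{\gamma-1}$. By \eqref{eq:nu} the integral is
therefore at most $\int_0^\infty s^{\gamma-1}\mu(E_s)\,ds$, where
$E_s=\{\theta\in\sph:|s\theta-z|<\rho\}$. The set $E_s$ is empty unless $s$ lies in the
interval $(|z|-\rho,|z|+\rho)$. If $\theta_0\in E_s$, then $E_s\subset B(\theta_0,2\rho/s)$,
and \eqref{eq:mu} yields $s^{\gamma-1}\mu(E_s)\leq\kappa_5(2\rho)^{\gamma-1}$.
\end{proof}

Together they give the main estimate.

\begin{lemma}\label{lm:main}
For all $x\in\R$ we have $\int\tilde p(x-y)V(|y|)\,\bar P(dy)\leq c\,t\,h^{\gamma-d}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:small},
$$
  \tilde p(z-y)\leq c\,h^{-d}e^{-|z-y|/h}=c\,h^{-d}\int_0^\infty e^{-u}\,\ind_{B(z,hu)}(y)\,du.
$$
As $\sigma\leq t\nu$, Lemma \ref{lm:balls} gives
$$
  N:=\sup_{z\in\R}\int\tilde p(z-y)V(|y|)\,\sigma(dy)
  \leq c\,t\,h^{-d}\int_0^\infty e^{-u}(hu)^\gamma\,du\leq c\,t\,h^{\gamma-d}.
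$$
Let $n\geq1$. We apply Lemma \ref{lm:weight} to
$V(|y_1+\dots+y_n|)\leq V(|y_1|+\dots+|y_n|)$. By symmetry the $n$ resulting terms have
equal integrals, so
\begin{align*}
  \int\tilde p&(x-y)V(|y|)\,\sigma^{n*}(dy)\\
  &\leq nK^{n-1}\int\!\cdots\!\int\tilde p(x-y_1-\dots-y_n)V(|y_1|)\,\sigma(dy_1)
     \prod_{j=2}^nw(|y_j|)\,\sigma(dy_j)\\
  &\leq nK^{n-1}NM^{n-1}.
\end{align*}
In the last step we integrated first in $y_1$ and then used Lemma \ref{lm:scale} for
$y_2,\dots,y_n$. The term $n=0$ vanishes because $V(0)=0$. Dividing by $n!$ and summing, we
bound the integral in the statement by $Ne^{KM}$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

By \eqref{eq:dec} and Lemma \ref{lm:small}, $P_t$ has a continuous density, and
\begin{equation}\label{eq:diag}
  p_t(x+tb_h)=\int\tilde p(x-y)\,\bar P(dy)\leq c\,h^{-d},\quad x\in\R.
\end{equation}
Let $x\neq0$ and $s=|x|/(2h)$. If $|y|\leq|x|/2$, then $\tilde p(x-y)\leq c\,h^{-d}g(s)$.
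Otherwise $V(|y|)\geq V(|x|/2)$. Thus for every $y$,
$$
  \tilde p(x-y)\leq c\,h^{-d}g(s)+\frac{\tilde p(x-y)V(|y|)}{V(|x|/2)}.
$$
We integrate against $\bar P$ and use Lemma \ref{lm:main} to get
\begin{equation}\label{eq:off}
  p_t(x+tb_h)\leq c\,h^{-d}\left(g(s)+\frac{t\,h^\gamma}{V(|x|/2)}\right).
\end{equation}
Furthermore, by \eqref{eq:qphi},
\begin{equation}\label{eq:V}
  \frac1{V(|x|/2)}\leq2^{\gamma+\alpha}\kappa_1\,|x|^{-\gamma-\alpha}q(|x|)\phi(|x|/4).
\end{equation}
For $t>1$ we have $h=t^{1/\beta}$, and \eqref{eq:diag}--\eqref{eq:V} give \eqref{eq:large}.

Now let $t\leq1$, so that $h=t^{1/\alpha}\leq1$. Lemma \ref{lm:weight} with
$a_1=\dots=a_n=1$ gives $V(n)\leq nV(1)(Kw(1))^{n-1}$. Hence $V$ grows at most
exponentially, and $Vg$ is bounded. Since $V(r)/r^{\gamma+\alpha}$ is nondecreasing in $r$,
$$
  V(|x|/2)=V(hs)\leq h^{\gamma+\alpha}V(s)\leq\frac{c\,t\,h^\gamma}{g(s)}.
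$$
The term $g(s)$ in \eqref{eq:off} is therefore at most a constant multiple of the other
term, and \eqref{eq:diag}--\eqref{eq:V} give \eqref{eq:small}. \qed

\section{Examples}\label{sec:ex}

The following cases are among those discussed in \cite[Section 6]{S11}. In each of them
\eqref{eq:nu} is an equality, $\mu$ satisfies \eqref{eq:mu}, and the support of $\mu$ spans
$\R$.

\subsection{Stable processes}

Take $q\equiv\phi\equiv1$ and $\beta=\alpha$. Then $\Re\Phi(\xi)$ is a positive multiple of
$\int_\sph|\xi\cdot\theta|^\alpha\mu(d\theta)$, which gives \eqref{eq:Phi}. The weights are
$w\equiv1$ and $V(s)=s^{\gamma+\alpha}$. Here $V(hs)=t\,h^\gamma V(s)$ for every $t>0$, so
the last step of the proof needs no restriction on $t$. Thus \eqref{eq:small} holds for all
$t>0$, which is the estimate of \cite{BS,W}.

\subsection{Layered and tempered stable processes}

In the layered case $q(s)=(1+s)^{\alpha-m}$ with $m>2$, and $\phi\equiv1$. Then $w\equiv1$
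and $V(s)=s^{\gamma+\alpha}(1+s)^{m-\alpha}$. In the tempered case $q\equiv1$ and
$\phi(s)=e^{-ms}$ with $m>0$. Then $w(s)=e^{ms/2}$ and $V(s)=s^{\gamma+\alpha}e^{ms/2}$. In
both cases the integral in \eqref{eq:beta} is bounded in $r$. Since $1-\cos u\geq u^2/3$
for $|u|\leq1$, we also have
$$
  \Re\Phi(\xi)\geq c\int_\sph|\xi\cdot\theta|^2\mu(d\theta)\int_0^{1\wedge|\xi|^{-1}}s^{1-\alpha}\,ds
  \geq c\left(|\xi|^\alpha\wedge|\xi|^2\right).
$$
So Theorem \ref{th:main} applies with $\beta=2$.

\end{document}
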